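\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oe}{{\Omega_\e}}
\newcommand{\Ge}{{\Gamma_\e}}
\newcommand{\rmin}{R_{\min}}
\newcommand{\rmax}{R_{\max}}
\newcommand{\ini}{{\mathrm{in}}}
\newcommand{\pb}{p_{\mathrm b}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness and optimal convergence rates in the homogenisation of Stokes flow and reactive transport with freely evolving microstructure}
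\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Stokes flow and reactive transport around periodically placed spherical grains of size $\e$ whose radii are driven by the concentration. Gahn, Peter, Pop and Wiedemann showed in dimensions $n\in\{2,3,4\}$ that a subsequence of the solutions converges to a solution of an effective model of Darcy type. We determine when the whole sequence converges, and how fast. If the driving force is bounded in $L^n$, the effective model has only one weak solution, even for merely bounded initial data, and the whole sequence converges. For $n=2$ this is no additional assumption. For $n\ge3$ the exponent is optimal: for each $q\in[2,n)$ we construct a force bounded in $L^q$ for which both uniqueness and convergence fail. For regular data and on every finite time interval, the errors in concentration, radii and pressure are of order $\e$, and the error in the velocity is of order $\sqrt\e$. None of these four rates can be improved.
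\end{abstract}

\paragraph{MSC2020 subject classification:} 35B27, 35A02, 35K57, 35R35, 76M50, 76S05

\section{Introduction}
When a mineral precipitates from water flowing through a rock, or dissolves into it, the grains change their size. This alters porosity, diffusivity and permeability, and hence the transport which feeds the reaction. In computations, the resulting free boundary problem is replaced by an effective model whose coefficients depend on the local grain size. To justify this, one wants to know that the effective model determines the limit and how large the error is. We answer both questions for the model of Gahn, Peter, Pop and Wiedemann \cite{GPPW}.

\paragraph{Literature overview}
Effective models of this kind were derived formally by van Noorden \cite{vN}. Rigorous derivations for growing balls without flow are due to Gahn and Pop \cite{GP} and to Wiedemann and Peter \cite{WP}, and Stokes flow in a prescribed evolving geometry is treated in \cite{WP2}. The fully coupled problem was homogenised in \cite{GPPW}. The main theorem there gives convergence of a subsequence, without a rate and without uniqueness of the limit. Local strong solutions of related effective models are constructed in \cite{GKR}. Eden \cite{Eden} has recently homogenised a membrane problem with evolving shapes, also along subsequences.

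Corrector estimates for a prescribed evolution were obtained in \cite{EM}. The closest quantitative result with a free evolution is that of Eden and H\"ofer \cite{EH}, who prove rates by a relative energy argument for dilute grains of radius $\e^\alpha$, $1<\alpha\le3$. In that regime the solid fraction vanishes in the limit, and the case $\alpha=1$ studied here is not covered. For Darcy's law in a fixed geometry with no-slip outer boundary, Shen \cite{Shen} proved the sharp rate $\sqrt\e$, and Lozinski \cite{Loz} obtained it under weak regularity assumptions.

\medskip
\noindent\textbf{Highlights}
\begin{itemize}
\item Uniqueness for the effective model with rough initial data, and convergence of the whole sequence, for forces in $L^\infty(0,T;L^n)$
\item Failure of both statements for forces in $L^\infty(0,T;L^q)$, $2\le q<n$
\item Global regularity of the effective solution, derived from assumptions on the data alone
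\item Optimal error estimates for the fully coupled problem
\end{itemize}

\paragraph{Content of the paper}
The main obstacle to uniqueness is that the radius is not smoothed in space. The difference of two transport equations contains the product of a rough porosity difference with $\partial_tu$, which is only a distribution. We treat it with half a time derivative, using Kaplan's idea of testing with the Hilbert transform \cite{Kap}. The remaining terms are controlled by the Fefferman--Phong inequality if $n\ge3$, and by a logarithmic inequality of Brezis--Gallou\"et type \cite{BG} if $n=2$.

The counterexample is a chain reaction running from small to large scales. It uses that a supercritical drift can sustain a discontinuity, a phenomenon studied in \cite{SSSZ,SVZ}. The non-uniqueness is caused by the coupling, since bounded energy solutions of the linear equation are unique for solenoidal $L^2$ drifts \cite{BCC}.

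The error estimates use classical flux correctors \cite{JKO}. Boundary layers limit the energy method to the order $\sqrt\e$. To reach the order $\e$, we estimate the pressure by duality, as was done for elliptic systems in \cite{Sus}, deduce a weighted velocity estimate, and test the transport equation with a truncation of the error.

Sections \ref{sec:micro} and \ref{sec:main} contain the models and the results. Uniqueness is proved in Section \ref{sec:unique} and the counterexample is built in Section \ref{sec:non}. Section \ref{sec:reg} gives the regularity needed for the error estimates of Section \ref{sec:err}. Appendix \ref{app} collects auxiliary results.

\paragraph{Basic notations}
We write $\|\cdot\|_s$ for the $L^s$-norm, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, taken over the set on which the functions are being considered. Constants $c,C>0$ never depend on $\e$. The unit vectors are $e_j$, the symmetric gradient is $e(v)$, and $d(x):=\operatorname{dist}(x,\partial\Omega)$. Numbered statements of \cite{GPPW} refer to the arXiv version of April 2024.

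\section{The microscopic model}\label{sec:micro}
\subsection{The model in the evolving domain}
Let $n\in\{2,3,4\}$, let $\Omega\subset\R^n$ be a box with integer vertices, and let $\e\to0$ along a sequence with $\e^{-1}\in\mathbb N$. Then $\Omega$ is tiled by cells $\e(k+Y)$, where $Y=(0,1)^n$ has centre $\mathfrak m$. Fix $I=[\rmin,\rmax]\subset(0,\frac12)$ with $\rmin<\rmax$, and put $Y_r^*:=Y\setminus\overline{B_r(\mathfrak m)}$. Each cell contains a concentric grain of radius $\e r_\e$, where $r_\e(t,\cdot)$ is constant on the cell and has values in $I$. The pore space is $\Oe(t)$, the grain surfaces form $\Ge(t)$, and $\nu$ points out of the pore space. The problem reads
\begin{align*}
\partial_tu_\e-\dv(D\nabla u_\e-u_\e v_\e)&=f(u_\e),& -\e^2\dv e(v_\e)+\nabla p_\e&=h_\e,\quad \dv v_\e=0&&\text{in }\Oe(t),\\
-D\nabla u_\e\cdot\nu&=\e\rho g(u_\e,r_\e),& v_\e&=-\e\,\partial_tr_\e\,\nu&&\text{on }\Ge(t),\\
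u_\e&=0,&(-\e^2e(v_\e)+p_\e\Id)\nu&=\pb\nu&&\text{on }\partial\Omega,
\end{align*}
for $t\in(0,T)$, together with
\begin{equation}\label{ode}
\partial_tr_\e=\fint_{\Ge(t)\cap\e(k+Y)}g(u_\e,r_\e)\quad\text{in }\e(k+Y).
\end{equation}
The factor $\e$ in the flux condition is not printed in the arXiv version of \cite{GPPW}, but it is the scaling to which the estimates and the limit model of that paper correspond.

\subsection{The model on the fixed domain}
Put $Y^*:=Y^*_{\rmax}$ and $\Gamma:=\partial B_{\rmax}(\mathfrak m)$, and let $\Oe$ and $\Ge$ be the pore space and grain surface for $r_\e\equiv\rmax$. We use the radial diffeomorphisms $\psi(r,\cdot):Y^*\to Y_r^*$ of \cite[Section 2.2]{GPPW}. They are smooth in $(r,y)$, they are the identity near $\partial Y$ and for $r=\rmax$, and they act on $\Gamma$ as a dilation. Set
\[
F=\partial_y\psi,\qquad J=\det F,\qquad A=JF^{-1},\qquad \mathbb D=JF^{-1}DF^{-\top}.
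\]
The porosity $\theta(r):=|Y_r^*|$ satisfies $\theta=\int_{Y^*}J$ and $\theta'=-\int_\Gamma J$. For a function $b(r,y)$, extended periodically in $y$, we write $b_\e:=b(r_\e,x/\e)$. The map $\psi_\e(t,\cdot):\Oe\to\Oe(t)$ is defined by $\psi_\e-x=\e(\psi-y)_\e$. The transformed unknowns are
\[
\hat u_\e=u_\e\circ\psi_\e,\qquad W_\e=A_\e(v_\e\circ\psi_\e-\partial_t\psi_\e),\qquad q_\e=p_\e\circ\psi_\e-\pb .
\]

Let $H_\e\subset H^1(\Oe)$ consist of the functions vanishing on $\partial\Omega$, and $V_\e\subset H^1(\Oe)^n$ of the fields vanishing on $\Ge$. Put $\cD Z:=(Z,\e\nabla Z)$ and $\tn Z:=\|\cD Z\|$. With $\tilde Z:=(A_\e^{-1}Z)\circ\psi_\e^{-1}$, the viscous form is
\[
a_\e(W,Z):=\e^2\int_{\Oe(t)}e(\tilde W):e(\tilde Z)=\int_\Oe\mathbb A_\e\,\cD W\cdot\cD Z,
\]
where $\mathbb A(r,y)$ is smooth and symmetric. The Korn, Poincar\'e and trace inequalities on single cells give
\begin{equation}\label{korn}
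a_\e(Z,Z)\ge c\tn Z^2,\qquad \sqrt\e\,\|Z\|_{L^2(\partial\Omega)}\le C\tn Z\qquad(Z\in V_\e).
\end{equation}

\subsection{The weak formulation}
A weak solution consists of $\hat u_\e\in L^2(0,T;H_\e)$ with $\partial_t(J_\e\hat u_\e)\in L^2(0,T;H_\e')$, of $r_\e$ satisfying \eqref{ode}, and of $(W_\e,q_\e)\in L^2(0,T;V_\e\times L^2(\Oe))$. We require $(\hat u_\e,r_\e)(0)=(u_\e^\ini,r_\e^\ini)$, $\dv W_\e=-\partial_tJ_\e$ and, for $\phi\in H_\e$, $Z\in V_\e$ and almost every $t$,
\begin{align}
\langle\mathcal L_\e\hat u_\e,\phi\rangle&=(J_\e f(\hat u_\e),\phi)-\e\rho\int_\Ge J_\e g(\hat u_\e,r_\e)\phi,\label{weaku}\\
a_\e(W_\e,Z)-(q_\e,\dv Z)&=(F_\e^\top h_\e-\nabla\pb,Z)-a_\e(A_\e\partial_t\psi_\e,Z),\label{weakW}
\end{align}
where $\langle\mathcal L_\e z,\phi\rangle:=\langle\partial_t(J_\e z),\phi\rangle+(\mathbb D_\e\nabla z-zW_\e,\nabla\phi)$. This is the formulation of \cite{GPPW}, with velocity and test field multiplied by $A_\e$. As there, $h_\e$ and $u_\e^\ini$ are prescribed on the fixed domain.

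\medskip
\noindent\textbf{Assumptions on the data.} The standing assumptions (A) are those of \cite{GPPW}.
\begin{enumerate}[label=(A\arabic*)]
\item $D$ is symmetric positive definite, $\rho$ is a constant, and $f,g$ are Lipschitz. Moreover, $g$ is bounded, $g(\cdot,r)\ge0$ for $r\le\rmin$, and $g(\cdot,r)\le0$ for $r\ge\rmax$.
\item $u_\e^\ini$ is bounded in $L^\infty$ and two-scale converges to $u^\ini=u^\ini(x)$. The radii $r_\e^\ini$ are cellwise constant, have values in $I$ and converge to $R^\ini$ in $L^2(\Omega)$.
\item $h_\e$ is bounded in $L^\infty(0,T;L^2)$ and two-scale converges to $h\in L^\infty(0,T;L^2(\Omega))^n$. The boundary pressure has an extension $\pb\in L^\infty(0,T;H^1(\Omega))$.
\end{enumerate}
Only for the convergence rates do we add:
\begin{enumerate}[label=(B)]
\item $u^\ini\in W^{2,\infty}(\Omega)\cap H_0^1(\Omega)$, $R^\ini\in W^{1,\infty}(\Omega)$ and $h,\nabla\pb\in W^{1,\infty}((0,T)\times\Omega)^n$.
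\end{enumerate}

\section{Main results and macroscopic model}\label{sec:main}
For $r\in I$, let $\chi_j,w_j,\pi_j$ be the periodic solutions in $Y_r^*$ of
\[
\dv D(e_j+\nabla\chi_j)=0,\qquad -\dv e(w_j)+\nabla\pi_j=e_j,\qquad\dv w_j=0,
\]
with $D(e_j+\nabla\chi_j)\cdot\nu=0$ and $w_j=0$ on the sphere, and with $\chi_j,\pi_j$ of mean zero. Define
\[
D^*(r)e_j=\int_{Y_r^*}D(e_j+\nabla\chi_j),\qquad K(r)e_j=\int_{Y_r^*}w_j.
\]
After composition with $\psi$, these are elliptic problems on a fixed smooth domain with smooth coefficients. Hence their solutions are smooth in $(r,y)$. The matrix $D^*$ is symmetric positive definite. By cubic symmetry, $K$ is a positive scalar, and so is $D^*$ if $D=\Id$.

With $S(u,r):=\theta(r)f(u)+\rho\theta'(r)g(u,r)$, the macroscopic model is
\begin{equation}\label{macro}
\begin{gathered}
\partial_t(\theta(R)u)-\dv(D^*(R)\nabla u-uv)=S(u,R),\qquad\partial_tR=g(u,R),\\
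v=K(R)\xi,\qquad\xi=h-\nabla p,\qquad\dv v=-\partial_t\theta(R).
\end{gathered}
\end{equation}

\begin{definition}
A weak solution of \eqref{macro} consists of a bounded $u\in L^2(0,T;H_0^1(\Omega))$, a function $R$ with values in $I$, and $p\in\pb+L^\infty(0,T;H_0^1(\Omega))$, which satisfy \eqref{macro} in distributions, $R(0)=R^\ini$ and $(\theta(R)u)(0)=\theta(R^\ini)u^\ini$.
\end{definition}

Our starting point is the following result.

\begin{theorem}[{\cite[Theorems 3.1, 3.4, Lemmas 5.1, 5.3, Proposition 6.3]{GPPW}}]\label{thm:old}
Under (A), the microscopic problem has a unique weak solution, and $\|\hat u_\e\|_\infty+\|\nabla\hat u_\e\|_{L^2((0,T)\times\Oe)}\le C$. Every subsequence has a further subsequence along which
\[
\|\hat u_\e-u\|+\|r_\e-R\|+\|q_\e+\pb-p\|\to0,\qquad W_\e\rightharpoonup v
\]
in $L^2$ over time and space, for some weak solution of \eqref{macro}. Here $W_\e$ is extended by zero.
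\end{theorem}

The first two results decide when the subsequence is needed.

\begin{theorem}\label{thm:unique}
Assume (A) and $h-\nabla\pb\in L^\infty(0,T;L^n(\Omega))^n$, which is automatic for $n=2$. Then \eqref{macro} has exactly one weak solution, and the whole sequence converges in Theorem \ref{thm:old}.
\end{theorem}

\begin{theorem}\label{thm:non}
Let $n\in\{3,4\}$ and $2\le q<n$. There are $\Omega$, $T$ and data satisfying (A), with $\pb=0$ and $h\in L^\infty(0,T;L^q(\Omega))^n$, for which \eqref{macro} has two different weak solutions and $r_\e$ does not converge in $L^2((0,T)\times\Omega)$.
\end{theorem}

We state the error estimates on the physical domain $Q_\e:=\{(t,x):0<t<T,\ x\in\Oe(t)\}$. Put
\begin{gather*}
v_\e^{\rm app}:=\sum_jw_j(r_\e,x/\e)\,\xi_j,\qquad G_\e^{\rm app}:=\sum_j\big(e_j+\nabla_y\chi_j(r_\e,x/\e)\big)\partial_ju,\\
\delta_\e:=\|u_\e^\ini-u^\ini\|_{L^2(\Oe)}+\|r_\e^\ini-R^\ini\|_{L^2(\Omega)}+\|h_\e-h\|_{L^2((0,T)\times\Oe)}.
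\end{gather*}
Under (B), the natural data $u_\e^\ini=u^\ini$, $h_\e=h$ and $r_\e^\ini$ equal to the cell means of $R^\ini$ have $\delta_\e=O(\e)$.

\begin{theorem}\label{thm:rate}
Assume (A) and (B), with any $T<\infty$. Then
\begin{gather}
\sup_t\big(\|u_\e-u\|_{L^2(\Oe(t))}+\|r_\e-R\|_{L^2(\Omega)}\big)+\|p_\e-p\|_{L^2(Q_\e)}+\|d\,(v_\e-v_\e^{\rm app})\|_{L^2(Q_\e)}\le C(\e+\delta_\e),\label{rate1}\\
\|v_\e-v_\e^{\rm app}\|_{L^2(Q_\e)}+\|\nabla u_\e-G_\e^{\rm app}\|_{L^2(Q_\e)}\le C(\sqrt\e+\delta_\e).\label{rate2}
\end{gather}
The rates for $u_\e$, $r_\e$, $p_\e$ and $v_\e$ are optimal. More precisely, for small $\e$ and in $L^2$ over time and space:
\begin{enumerate}[label=(\roman*)]
\item if $\delta_\e=O(\e)$, then $\|u_\e-u\|\ge c\e$ unless $u\equiv0$, and $\|r_\e-R\|\ge c\e$ unless $\nabla R\equiv0$;
\item there are data with $\delta_\e=0$ for which $\|p_\e-p\|\ge c\e$ and $\|v_\e-v_\e^{\rm app}\|\ge c\sqrt\e$.
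\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:diag}
For diagonal $D$, the error of $\nabla u_\e$ in \eqref{rate2} is even $O(\e+\delta_\e)$. For general $D$, we do not prove that $\sqrt\e$ is optimal for this term. As in \cite{GPPW}, the grains are balls which neither vanish nor touch.
\end{remark}

\section{Uniqueness for the macroscopic model}\label{sec:unique}
In this section, the assumptions of Theorem \ref{thm:unique} hold. We denote by $\cH$ the Hilbert transform in time and put
\[
[z]^2(x):=\int_\R\int_\R\frac{|z(t,x)-z(t',x)|^2}{|t-t'|^2}\,\mathrm dt\,\mathrm dt'.
\]
The labels (E1)--(E5) refer to Lemma \ref{lem:ell}.

\subsection{Estimates for a single solution}
Let $(u,R,p)$ be a weak solution. Reflect $u$ evenly at $t=0$ and multiply it by a smooth function of $t$ which is supported in $(-T,T)$ and equals $1$ on $[0,\frac34T]$. Call the result $\tilde u$, and define
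\begin{equation}\label{mu}
\mu(x):=1+[\tilde u]^2(x)+\int_0^T\big(|\nabla u|^2+|\xi|^2\big)\,\mathrm dt.
\end{equation}

\begin{lemma}\label{lem:form}
We have $\mu\in L^1(\Omega)$. For almost every $t$ and all $\Psi\in H_0^1(\Omega)\cap L^\infty(\Omega)$, $\phi\in H_0^1(\Omega)$,
\begin{equation}\label{drift}
|(\Psi v,\nabla\phi)|\le C\|\nabla\Psi\|\,\|\nabla\phi\|.
\end{equation}
If $n\ge3$, then also $\int_\Omega\mu\Psi^2\le C\|\nabla\Psi\|^2$.
\end{lemma}
\begin{proof}
Let $\tilde\theta$ be the even reflection of $\theta(R)$, continued constantly in time. Then $\partial_t(\tilde\theta\tilde u)=\dv\tilde G+\tilde S$, where $\tilde S$ is bounded and $|\tilde G|$ is at most the reflection of $C(|\nabla u|+|\xi|)$. Both vanish for $|t|>T$. We apply Lemma \ref{lem:half}, and use that $\cH$ is an isometry of $L^2(\R)$ for each fixed $x$. For $\Psi\in H^1\cap L^\infty$, this gives
\begin{equation}\label{halfu}
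\|\Psi[\tilde u]\|^2\le C\|\Psi\|^2+C\|\Psi\tilde G\|\big(\|\Psi\nabla\tilde u\|+\|\nabla\Psi\|\big).
\end{equation}
The choice $\Psi=1$ shows $\mu\in L^1$.

Let $n=2$. Write $v=\nabla z+\nabla^\perp\sigma$, where $z\in H^2\cap H_0^1$ solves $\Delta z=\dv v\in L^\infty$. Then $\|\nabla z\|_4+\|\nabla\sigma\|\le C$. The contribution of $\nabla z$ to \eqref{drift} is bounded by Sobolev's inequality. That of $\sigma$ is bounded by the div--curl estimate $|(\Psi\nabla^\perp\sigma,\nabla\phi)|\le C\|\nabla\sigma\|\|\nabla\Psi\|\|\nabla\phi\|$ of \cite{CLMS}.

Let $n\ge3$. At almost every time, $z=p-\pb$ solves $\dv(K(R)\nabla z)=\dv\Phi$ with $\|\Phi\|_n\le C$. By (E1), $\int_{B_r}|\nabla z|^2\le Cr^{n-2}$. Hence (E2) gives $s\in(2,n]$ with $(\fint_{B_r}|\xi|^s)^{1/s}\le C/r$ for all balls, where $\xi$ is extended by zero. The Fefferman--Phong inequality \cite{Fef} states that this condition implies
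\[
\|\Psi\xi\|\le C\|\nabla\Psi\|.
\]
This proves \eqref{drift}. Testing the transport equation with $u\Psi^2$ (Lemma \ref{lem:chain}) now yields
\[
\int_0^T\|\Psi\nabla u\|^2\le C\|\Psi\|_{H^1}^2+C\int_0^T\|\Psi v\|\|\nabla\Psi\|\le C\|\nabla\Psi\|^2,
\]
and \eqref{halfu} bounds the remaining term of $\mu$.
\end{proof}

In two dimensions, we use instead a H\"older estimate. The proof follows Giaquinta and Struwe \cite{GS}; see \cite{SSSZ} for critical drifts without the weight $\theta$.

\begin{lemma}\label{lem:hoelder}
If $n=2$, there is $\alpha>0$ with $\|u(\cdot,x)-u(\cdot,x')\|_{L^2(0,3T/4)}\le C|x-x'|^\alpha$, where $u$ is extended by zero outside $\Omega$.
\end{lemma}
\begin{proof}
Consider concentric cylinders $Q_r=T_r\times B_r$, where $T_r$ has length $2r^2$, $r\le1$ and $T_{16r}\subset(0,T)$. Let $\eta$ be a standard cut-off function between $B_r$ and $B_{2r}$. Put $c_r(t):=\int\theta\eta^2u/\int\theta\eta^2$ if $B_{2r}\subset\Omega$, and $c_r:=0$ otherwise. In the second case, a fixed fraction of $B_{4r}$ lies outside $\Omega$. In both cases, therefore, the Sobolev--Poincar\'e and Ladyzhenskaya inequalities give, with norms on $B_{4r}$,
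\begin{equation}\label{sob}
\|u-c_r\|\le C\|\nabla u\|_1,\qquad\|u-c_r\|_4^2\le C\|u-c_r\|\,\|\nabla u\|.
\end{equation}
Set $E_r:=\int_{Q_r}(|\nabla u|^2+r^2)$ and $Z_r:=r^{-2}\int_{Q_{4r}}|u-c_r|^2$, so that $Z_r\le CE_{4r}$. Test the equation with $(u-c_r)\eta^2$ times a cut-off in time. The term containing $c_r'$ vanishes by the definition of $c_r$. The drift term is at most $Cr^{-1}\int_{T_{2r}}\|v\|\|u-c_r\|_4^2$, and $\|v(t)\|\le C$. Hence
\begin{equation}\label{cacc}
\sup_{T_r}\int_{B_r}|u-c_r|^2+\int_{Q_r}|\nabla u|^2\le C(Z_rE_{4r})^{1/2}+Cr^6\le CE_{4r}.
\end{equation}
We have $\|u-c_r\|\le C\|u-c_{4r}\|$ on $B_{4r}$. Thus \eqref{cacc} for the radius $4r$ and \eqref{sob} give $Z_r\le Cr^{-2}E_{16r}^{1/2}\int_{Q_{4r}}|\nabla u|$. Inserting this in \eqref{cacc}, we find for every $\vartheta>0$
\[
\fint_{Q_r}|\nabla u|^2\le\vartheta\fint_{Q_{16r}}|\nabla u|^2+C_\vartheta\Big(\fint_{Q_{16r}}|\nabla u|\Big)^2+C_\vartheta.
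\]
By Gehring's lemma \cite{GS}, there is $s>2$ with $(\fint_{Q_r}|\nabla u|^s)^{1/s}\le C(\fint_{Q_{16r}}|\nabla u|^2)^{1/2}+C$. A covering gives $\|\nabla u\|_{L^s((t_0,3T/4)\times\R^2)}\le Ct_0^{-N}$ for some $N$ and all small $t_0$. By Morrey's inequality and the boundedness of $u$, the norm in the lemma is at most $C\sqrt{t_0}+Ct_0^{-N}|x-x'|^{1-2/s}$. Optimising in $t_0$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
By Theorem \ref{thm:old}, only uniqueness remains to be shown. Take two solutions, indexed by $1$ and $2$, and denote differences by the prefix $\delta$. Since $u_i$ and $R_i$ are continuous in time with values in $L^2$, we can restart at the last time up to which they agree. It therefore suffices to show that they agree on some interval $(0,t_0)$. Let $\mu$ be the weight \eqref{mu} of the second solution.

\emph{Step 1: the equation for the difference.} Let $\lambda\ge1$, and let $\zeta_0$ be smooth and non-increasing, with $\zeta_0=1$ for $t\le\frac12T$ and $\zeta_0=0$ for $t\ge\frac34T$. Extend the differences by zero to $t<0$, and put
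\[
\zeta:=e^{-\lambda t}\zeta_0,\qquad z:=\zeta\,\delta u,\qquad\kappa:=\zeta\,\delta\theta,\qquad\gamma:=\kappa\tilde u_2,\qquad\Psi(x):=\|z(\cdot,x)\|_{L^2(\R)}.
\]
Then $\Psi\in H_0^1\cap L^\infty$ and $\|\nabla\Psi\|\le\|\nabla z\|$. Continue $\theta_1$ constantly outside $(0,T)$. On $\R\times\Omega$,
\begin{equation}\label{diff}
(\partial_t+\lambda)(\theta_1z+\gamma)+\dv(zv_1-D_1^*\nabla z)=\dv G+\Sigma,
\end{equation}
where $G=\zeta(\delta D^*\nabla u_2-u_2\delta v)$ and $\Sigma=\zeta\,\delta S+e^{-\lambda t}\zeta_0'\,\delta(\theta u)$.

\emph{Step 2: the data of \eqref{diff}.} Gronwall's inequality for the ODE gives
\[
\zeta(t)|\delta R(t)|\le C\int_0^te^{-\lambda(t-t')}|z(t')|\,\mathrm dt'.
\]
Consequently, for almost every $x$,
\[
\sup_t|\zeta\delta R|\le C\lambda^{-1/2}\Psi,\qquad\|\zeta\delta R\|_{L^2(\R)}\le C\lambda^{-1}\Psi,\qquad\|\partial_t\kappa\|_{L^2(\R)}\le C\Psi+Ce^{-\lambda T/2}.
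\]
Moreover, $|\kappa|\le C|\zeta\delta R|$ and
\[
[\gamma]^2\le2\sup_t\kappa^2\,[\tilde u_2]^2+C\|\kappa\|_{L^2(\R)}\|\partial_t\kappa\|_{L^2(\R)}.
\]
The energy estimate for Darcy's equation gives $\|\delta v\|\le C(\|\delta R\,\xi_2\|+\|\delta u\|+\|\delta R\|)$ at almost every time. Altogether,
\[
\|[\gamma]\|^2+\lambda\|\gamma\|^2+\|G\|^2+\|\Sigma\|^2\le CN^2,\qquad N^2:=\lambda^{-1}\int_\Omega\mu\Psi^2+\|z\|^2+e^{-\lambda T}.
\]

\emph{Step 3: the energy estimate.} Put $X^2:=\lambda\|z\|^2+\|\nabla z\|^2$. We apply Lemma \ref{lem:half} to \eqref{diff}. Its first inequality with weight $1$, together with \eqref{drift} for $v_1$, gives $\|[z]\|\le C(X+N)$. In its second inequality, the term $\frac12\int\partial_t\theta_1z^2$ cancels with $(zv_1,\nabla z)$, and we obtain $X^2\le CN(\|[z]\|+X)$. Hence $X\le CN$. For large $\lambda$ we absorb $\|z\|^2$ and arrive at
\begin{equation}\label{key}
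X^2\le C\lambda^{-1}\int_\Omega\mu\Psi^2+Ce^{-\lambda T}.
\end{equation}

\emph{Step 4: conclusion.} If $n\ge3$, Lemma \ref{lem:form} allows us to absorb the integral for large $\lambda$. If $n=2$, Lemma \ref{lem:hoelder} bounds $\Psi$ in $C^\alpha$, uniformly in $\lambda$. Comparing $\Psi$ with its means over discs of radius $\varrho\le\frac12$ gives
\[
\int_\Omega\mu\Psi^2\le C\|\Psi\|_\infty^2\le C|\log\varrho|\,X^2+C\varrho^{2\alpha}.
\]
We take $\varrho=e^{-c\lambda}$, with $c$ so small that the first term can be absorbed in \eqref{key}. In both cases there is $t_1\in(0,T/2]$ with $X\le Ce^{-\lambda t_1}$ for all large $\lambda$. For $t_0<t_1$, this implies $\|\delta u\|_{L^2((0,t_0)\times\Omega)}\le Ce^{-\lambda(t_1-t_0)}\to0$. Thus $\delta u$ vanishes on $(0,t_0)$, and so do $\delta R$ and $\delta p$. \qed

\section{Non-uniqueness for the macroscopic model}\label{sec:non}
Two mechanisms compete in the example. A singular flow towards a boundary point keeps $u$ above a threshold on a sequence of patches, and so suppresses growth. But any growth in one patch deflects a fast swirl. The deflected flow draws solute-free fluid through $\partial\Omega$ into the next larger patch and starts growth there.

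\subsection{The data}
Take $\Omega=(-1,1)^{n-1}\times(0,1)$, $D=\Id$, $f=0$, $\pb=0$, $u^\ini=2$ and any $\rho$.

The permeability $K(r)$ is the maximum of $\int_Y(2w\cdot e_1-|e(w)|^2)$ over periodic solenoidal fields vanishing on $B_r(\mathfrak m)$. It is strictly decreasing, because the maximiser is analytic in $Y_r^*$ and so cannot vanish on a larger ball. Fix $R_*$ in the interior of $I$ with $K'(R_*)<0$, and exponents
\[
q<s<n,\qquad1<\beta<n/s,\qquad0<\alpha<n/q-n/s.
\]
Note that $\alpha<1$. We shall choose, in this order, a small $\kappa$, large $M$ and $N$, a small $\sigma$ and a large $k_0$. Constants $c,C$ do not depend on $\sigma$, $k_0$ or the indices $j,k$. Put
\[
\delta=\kappa/32,\qquad\ell_k=2^{-k},\qquad t_k=\ell_k^\alpha,\qquad T_k=(t_{k+1},t_k),\qquad T=t_{k_0}.
\]

Let $O$ be the rotation of the $(x_1,x_2)$-plane with $Oe_2=e_1$, and $S_k:=\ell_kO^k$. Let $P$ and $\tilde P$ be the balls around $e_1+2\kappa e_n$ of radii $\kappa$ and $\frac32\kappa$. The patches are $P_k=S_kP$ and $\tilde P_k=S_k\tilde P$. Choose $\eta\in C_c^\infty(\tilde P;[0,1])$ with $\eta=1$ on $P$, and $\varphi\in C_c^\infty(\frac34,\frac54)$ with $\varphi=1$ on $[\frac78,\frac98]$. With $\omega:=x_n/|x|$ and $x^\perp:=(-x_2,x_1,0,\dots,0)$, define the solenoidal fields
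\[
b_*=-M|x|^{-\beta}\Big(\beta\omega\frac x{|x|}+(n-1-\beta)e_n\Big),\qquad b_k=\ell_k^{-1-n/q}\varphi(|x|/\ell_k)\,x^\perp,
\]
and set
\begin{equation}\label{data}
R^\ini=R_*+\sigma\sum_{k\ge k_0}\eta\circ S_k^{-1},\qquad b=b_*+\sum_{k\ge k_0}1_{T_k}(t)\,b_k,\qquad h=\frac b{K(R^\ini)}.
\end{equation}
Since $b_*\in L^s(\Omega)$ and $\|b_k\|_q\le C$, we have $h\in L^\infty(0,T;L^q)$.

Finally, let $g(u,r)=g_1(u)g_2(r)$ with Lipschitz factors. Here $0\le g_1\le1$, $g_1=1$ for $u\le\delta$ and $g_1=0$ for $u\ge2\delta$. The second factor satisfies $0\le g_2\le6\sigma$, equals $r-R_*$ on $[R_*,R_*+6\sigma]$, and vanishes outside $[R_*,R_*+7\sigma]\subset I$. In particular, no growth ever occurs outside the patches $\tilde P_k$.

\subsection{Two approximations of the data}
For $j\ge k_0$, define $R^{\ini,j}$, $b^j$ and $h^j$ as in \eqref{data}, with two changes. The sums are restricted to $k\le j$. On $\{|x|<\varrho_j\}$, where $\varrho_j:=\delta^2\ell_j/8$, the field $b_*$ is replaced by the constant $-M(n-1)\varrho_j^{-\beta}e_n$. This constant has the same normal component as $b_*$ on $\{|x|=\varrho_j\}$, so $b^j$ is solenoidal and bounded.

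\begin{lemma}[No growth]\label{lem:nogrowth}
The weak solution for the data $R^{\ini,j},h^j$ is unique and satisfies $R\equiv R^{\ini,j}$.
\end{lemma}
\begin{proof}
Uniqueness follows from Theorem \ref{thm:unique}. Consider the solution with $g$ replaced by $0$. It has $R\equiv R^{\ini,j}$, $p=0$ and $v=b^j$, and $u\ge0$ by the maximum principle. If $u\ge2\delta$ on $\tilde P_k$ for $k_0\le k\le j$, it also solves the problem with $g$. To prove this bound, consider on $\{\varrho_j<|x|<1,\ x_n>0\}$ the function
\[
\underline u=\omega(1+|x|^{\beta-1})-2|x|^{\beta+1}-2(\varrho_j/|x|)^{1/2}-Nt.
\]
It depends only on $t$, $|x|$ and $x_n$, so $b_k\cdot\nabla\underline u=0$. Further,
\[
b_*\cdot\nabla|x|=-M(n-1)\omega|x|^{-\beta},\qquad b_*\cdot\nabla\omega=-M(n-1-\beta)(1-\omega^2)|x|^{-\beta-1},
\]
and $|\nabla D^*(R^{\ini,j})|\le C\sigma/|x|$. For the operator $L=b^j\cdot\nabla-\dv(D^*\nabla\,\cdot\,)$, it follows that
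\[
L\big(\omega(1+|x|^{\beta-1})\big)\le(C-cM)|x|^{-2},\qquad\big|L|x|^{\beta+1}\big|\le CM,\qquad L|x|^{-1/2}\ge(c-C\sigma)|x|^{-5/2},
\]
with $c,C$ independent of $M\ge1$. The last inequality uses $n\ge3$. So $\underline u$ is a subsolution for large $M,N$ and small $\sigma$. On the lateral boundary $\underline u\le0\le u$, and initially $\underline u\le2=u$. Testing with $(\underline u-u)^+$ gives $u\ge\underline u$. On $\tilde P_k$ with $k\le j$, we have $\omega\ge8\delta$ and $2(\varrho_j/|x|)^{1/2}\le\delta$. Hence $u\ge2\delta$ there, if $k_0$ is large.
\end{proof}

\begin{lemma}[Growth]\label{lem:growth}
There is $c_1>0$ such that, for every $j\ge k_0$, every weak solution with force $h$ and initial radius $R^\ini+\sigma t_{j+1}1_{P_j}$ satisfies $\|R-R^\ini\|_{L^2((0,T)\times\Omega)}\ge c_1$.
\end{lemma}
\begin{proof}
The maximum principle gives $|u|\le C$. The radius is non-decreasing in time. Since $T\le1$, the ODE gives $R\le R_*+6\sigma$, and $0\le R-R^\ini\le7\sigma t$ for $t\ge t_{j+1}$. With $c_0:=(1-2^{-\alpha})/2$, we show by downward induction that
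\begin{equation}\label{ind}
\fint_{P_k}(R-R^\ini)(t_{k+1})\ge c_0\sigma t_{k+1}\qquad(k_0\le k\le j).
\end{equation}
The case $k=k_0$ proves the lemma, and the case $k=j$ is clear. Assume \eqref{ind} for some $k>k_0$. Let $t\in T_k$, and write $\ell=\ell_k$ and $V=\sigma t_k\ell^{-n/q}$.

\emph{Step 1: the deflected flow.} The function $m:=1-K(R)/K(R^\ini)$ is supported in the patches. For small $\sigma$, it satisfies $0\le m\le C\sigma t_k$ and $\fint_{P_k}m\ge c\sigma t_k$. Darcy's equation reads
\[
v=(1-m)b-K(R)\nabla p,\qquad-\dv(K(R)\nabla p)=\dv(mb)-\partial_t\theta.
\]
The field $mb_k$ is supported in $\tilde P_k$ and bounded by $CV$. Since $|K(R)-K(R_*)|\le C\sigma$, (E3) for the Laplacian and a Neumann series give $\|\nabla p\|_s\le C(V\ell^{n/s}+1)$ for small $\sigma$.

Let $\mathcal G$ be the Dirichlet Green function of $\{x_n>0\}$, and put
\[
\Pi(x):=-\int b_k(y)\cdot\nabla_y\mathcal G(x,y)\,m(y)\,\mathrm dy,\qquad\text{so that}\quad-\Delta\Pi=\dv(mb_k).
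\]
For $|x|\ge\frac12$ we have $|\Pi|+|\nabla\Pi|\le CV\ell^n\le C$. Let $\zeta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Then $K(R_*)p-\zeta\Pi\in H_0^1(\Omega)$, and its negative Laplacian is $\dv((K(R)-K(R_*))\nabla p+mb_*)$ plus a uniformly bounded function. So (E3) yields
\begin{equation}\label{leak}
\|v+\nabla\Pi\|_{L^s(U)}\le C(\sigma V\ell^{n/s}+1)
\end{equation}
for every $U\subset\Omega\cap B_{1/2}$ on which $b_k=0$.

\emph{Step 2: its direction.} Near $(x,y)=(2e_2,e_1)$, the kernel $\mathcal K(x,y):=\nabla_x(y^\perp\cdot\nabla_y\mathcal G(x,y))$ is smooth, and it vanishes for $y_n=0$. Hence $\mathcal K/y_n$ is smooth there. For $x_n=0$ we have $\nabla_x\mathcal G=c_ny_n|x-y|^{-n}e_n$ with $c_n>0$, so that
\[
\mathcal K/y_n=nc_n\,y^\perp\cdot(x-y)\,|x-y|^{-n-2}e_n.
\]
At $(2e_2,e_1)$ this is a positive multiple of $e_n$. Put
\[
\phi(x):=\Big(1-\frac{|x-2e_2+10\kappa e_n|}{20\kappa}\Big)^+.
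\]
On $\{\phi>0,\ x_n>0\}$ we have $-\partial_n\phi\ge\frac12|\nabla\phi|$. We fix $\kappa$ so small that $-\mathcal K(x,y)\cdot\nabla\phi(x)\ge c$ for $x$ in this set and $y\in\tilde P$. Let $\phi_k:=\phi\circ S_k^{-1}$ and $U:=\Omega\cap\{\phi_k>0\}$. Then $b_k=0$ on $U$, and $\phi_k\ge\frac15$ on $P_{k-1}=S_kB_{2\kappa}(2e_2+4\kappa e_n)$. By scaling and $m\ge0$,
\begin{equation}\label{sign}
\nabla\Pi\cdot\nabla\phi_k\ge cV/\ell\quad\text{on }U.
\end{equation}

\emph{Step 3: the next patch is flushed.} Test the transport equation with $u\phi_k^2\in H_0^1(\Omega)$ and integrate over $T_k$. Young's inequality gives
\[
-\int_{T_k}\int_Uu^2\phi_k\,v\cdot\nabla\phi_k\le C\ell^n+C|T_k|\ell^{n-2}.
\]
We insert \eqref{leak} and \eqref{sign} and divide by $V|T_k|\ell^{n-1}$. The result is
\[
\fint_{T_k}\fint_{P_{k-1}}u^2\le C\sigma+\frac CV\Big(\frac\ell{|T_k|}+\ell^{-1}+\ell^{-n/s}\Big)\le C\sigma+C\sigma^{-1}\ell^{\,n/q-n/s-\alpha}.
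\]
Choosing first $\sigma$ and then $k_0$, we make this at most $\delta^2/2$. Then $u\le\delta$, and hence $\partial_tR\ge\sigma$, on at least half of $T_k\times P_{k-1}$. Since $|T_k|=2c_0t_k$, this is \eqref{ind} for $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Take the data of Lemma \ref{lem:nogrowth} for odd $j$, and those of Lemma \ref{lem:growth} for even $j$. As $j\to\infty$, the initial radii converge to $R^\ini$ in $L^2$. The forces are bounded in $L^\infty(0,T;L^q)$ and converge to $h$ in $L^2(\Omega)$ for almost every $t$.

For fixed $j$, apply Theorem \ref{thm:old} with $u_\e^\ini=2$, with the $j$-th force, and with the cell means of the $j$-th initial radius. Choose a decreasing sequence $\e_j\to0$ such that, in $L^2$, $r_{\e_j}^\ini$ is within $1/j$ of that initial radius and $r_{\e_j}$ is within $1/j$ of the radius of a corresponding weak solution. The resulting microscopic data satisfy (A) with limits $2$, $R^\ini$ and $h$. For odd $j$, $r_{\e_j}\to R^\ini$. For even $j$, $\|r_{\e_j}-R^\ini\|\ge c_1-1/j$. Applied to these two subsequences, Theorem \ref{thm:old} yields two different weak solutions.
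\end{proof}

\section{A priori estimates for the macroscopic solution}\label{sec:reg}
\begin{proposition}\label{prop:reg}
Under (A) and (B), the weak solution of \eqref{macro} satisfies
\[
u,\ p-\pb\in L^\infty(0,T;H^2\cap W^{1,\infty}),\qquad\partial_tu\in L^2(0,T;H^1),\qquad R,\ \partial_tR\in L^\infty(0,T;W^{1,\infty}).
\]
\end{proposition}
\begin{proof}
By Theorem \ref{thm:unique}, it suffices to construct one such solution. We discretise in time with a small step $\tau$, starting from $(u^0,R^0)=(u^\ini,R^\ini)$. An upper index $k$ on $\theta,D^*,S$ means evaluation at $(u^k,R^k)$. Let $v^k=K(R^k)(h(k\tau)-\nabla p^k)$ solve $\dv v^k=-\theta'(R^k)g(u^k,R^k)$ with $p^k-\pb(k\tau)\in H_0^1$. Put $R^{k+1}=R^k+\tau g(u^k,R^k)$, which stays in $I$ by (A1). Define $u^{k+1}\in H_0^1$ by
\begin{equation}\label{rothe}
\theta^kz^{k+1}+v^k\cdot\nabla u^{k+1}-\dv(D^{*k}\nabla u^{k+1})=S^k,\qquad z^{k+1}:=(u^{k+1}-u^k)/\tau.
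\end{equation}
If $u^k$ and $R^k$ are Lipschitz, then $v^k$ is bounded by (E4), and $u^{k+1}$ is Lipschitz by (E5) and (E4). The maximum principle gives $\|u^{k+1}\|_\infty\le\|u^k\|_\infty+C\tau(1+\|u^k\|_\infty)$. Thus $u^k$ is uniformly bounded. From now on, constants are independent of $k$ and $\tau$.

\emph{Step 1: time differences.} Define $z^0$ by \eqref{rothe} for $k=-1$, where coefficients and right-hand side with index $-1$ are set equal to those with index $0$. By (B), $z^0$ is bounded. Subtracting consecutive equations gives
\[
\tau^{-1}(\theta^kz^{k+1}-\theta^{k-1}z^k)+v^k\cdot\nabla z^{k+1}-\dv(D^{*k}\nabla z^{k+1})=\dv G^k+\Sigma^k,
\]
where $\tau G^k=(D^{*k}-D^{*k-1})\nabla u^k-u^k(v^k-v^{k-1})$ and $|\Sigma^k|\le C(1+|z^k|)$.

Let $s\ge2$ and $y_k:=(\int\theta^{k-1}|z^k|^s)^{1/s}$. Suppose that the estimate in (E3) holds for the coefficients $K(R^k)$, uniformly in $k$; this is always so for $s=2$. Then $\|v^k-v^{k-1}\|_s\le C\tau(1+y_k)$. Test with $|z^{k+1}|^{s-2}z^{k+1}$, use that $\dv v^k$ is bounded, and divide by $y_{k+1}^{s-2}$. This gives
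\begin{equation}\label{yk}
y_{k+1}^2-y_k^2\le C\tau\big(1+y_k^2+y_{k+1}^2+\|\nabla u^k\|_s^2\big).
\end{equation}
For $s=2$, the term $c\tau\|\nabla z^{k+1}\|^2$ can be added on the left, and \eqref{rothe} shows $\|\nabla u^k\|^2\le C(1+y_k)$. Gronwall's inequality yields
\[
\max_k\big(\|z^k\|+\|\nabla u^k\|\big)+\tau\sum_{k\ge1}\|z^k\|_{H^1}^2\le C.
\]

\emph{Step 2: H\"older continuity.} By (E1), $\|v^k\|_{(n-2+2\alpha)}\le C$. Write \eqref{rothe} as
\[
\dv(D^{*k}\nabla u^{k+1})=\dv(u^{k+1}v^k)+O(1+|z^{k+1}|).
\]
Then (E1) gives $\|u^{k+1}\|_{C^\alpha}\le C(1+\|z^{k+1}\|_4)$. Since $H^1\subset L^4$, Step 1 and the recursion for $R^k$ imply $\|R^k\|_{C^\alpha}\le C$.

\emph{Step 3: Lipschitz continuity.} Now (E3) applies for every $s$, and $\|v^k\|_{10}\le C$. Take $s=5$. By (E4), $\|\nabla u^k\|_\infty\le C(1+y_k+\|\nabla u^k\|_{10})$. Interpolating the last norm between $L^2$ and $L^\infty$ gives $\|\nabla u^k\|_\infty\le C(1+y_k)$. Therefore \eqref{yk} bounds $y_k$, hence $\|\nabla u^k\|_\infty$, and hence $\|\nabla R^k\|_\infty$. Finally, (E4) and (E5) bound $p^k-\pb(k\tau)$ and $u^k$ in $W^{1,\infty}\cap H^2$.

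By the Arzel\`a--Ascoli theorem, the interpolants of $u^k$ and $R^k$ converge uniformly along a sequence $\tau\to0$. The limit is a weak solution and inherits the bounds.
\end{proof}

\section{Error estimates}\label{sec:err}
We assume (A) and (B) and use Proposition \ref{prop:reg} throughout. In particular, $\xi$ and $\nabla u$ are bounded in $H^1\cap L^\infty$. For smooth $b(r,y)$, put $b^\e:=b(R,x/\e)$, so that
\[
|b_\e-b^\e|\le C|r_\e-R|,\qquad\e\nabla b^\e=(\nabla_yb)^\e+O(\e).
\]
Functions in $H_\e$ are extended to $H_0^1(\Omega)$ by the uniformly bounded operator of \cite{CSJP}. The transformed cell solutions are
\[
\hat\chi_j=\chi_j\circ\psi+(\psi-y)_j,\qquad\hat w_j=A\,w_j\circ\psi,\qquad\hat\pi_j=\pi_j\circ\psi-(\psi-y)_j.
\]
The fields $\hat w_j$ and $\mathbb D(e_j+\nabla_y\hat\chi_j)$ are the Piola transforms of $w_j$ and $D(e_j+\nabla\chi_j)$. They are solenoidal and tangential on $\Gamma$. As $\psi-y$ is periodic, their integrals over $Y^*$ are $Ke_j$ and $D^*e_j$.

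\begin{lemma}\label{lem:av}
Let $b(r,y)$ be smooth and periodic in $y$, and let $a\in H^1(\Omega)$, $\phi\in H_0^1(\Omega)$. Up to errors $O(\e\|a\|_{H^1}\|\phi\|_{H^1})$:
\begin{enumerate}[label=(\alph*)]
\item $\int_\Oe b^\e a\phi=\int_\Omega\big(\int_{Y^*}b(R,\cdot)\big)a\phi$ and $\e\int_\Ge b^\e a\phi=\int_\Omega\big(\int_\Gamma b(R,\cdot)\big)a\phi$;
\item $\int_\Oe a\,b^\e\cdot\nabla\phi=\int_\Omega a\big(\int_{Y^*}b(R,\cdot)\big)\cdot\nabla\phi$, if $b$ is a solenoidal field tangential on $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), replace $R$ and $a\phi$ by their cell means, and use the Poincar\'e and trace inequalities in $W^{1,1}$ of each cell.

For (b), the field $\tilde b:=b1_{Y^*}-\int_{Y^*}b$ is bounded and solenoidal with mean zero. Solve $\Delta_y\Phi=\tilde b$ periodically and put $\mathsf S_{il}=\partial_i\Phi_l-\partial_l\Phi_i$. Then $\mathsf S$ is skew-symmetric, $\nabla_y\cdot\mathsf S=\tilde b$, and $\mathsf S$ and $\partial_r\mathsf S$ are bounded. Hence $a\tilde b^\e=\e\dv(a\mathsf S^\e)+O(\e(|a|+|\nabla a|))$. The first term on the right is solenoidal and so orthogonal to $\nabla\phi$.
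\end{proof}

\subsection{The Stokes equations}
In this subsection the time is fixed. For $\varphi\in L^2(\Oe)$, extended by zero, put $\|\varphi\|_*:=\|\varphi\|_{H^{-1}(\Omega)}+\e\|\varphi\|$. The next lemma is a variant of Tartar's construction \cite{Tar}; a related refined inf--sup condition is used in \cite{Loz}.

\begin{lemma}\label{lem:div}
For $\varphi\in L^2(\Oe)$ there is $Z_\varphi\in V_\e$ with $\dv Z_\varphi=\varphi$ and $\tn{Z_\varphi}\le C\|\varphi\|_*$. For $\Lambda\in V_\e'$, the problem
\[
a_\e(E,Z)-(Q,\dv Z)=\Lambda(Z)\quad(Z\in V_\e),\qquad\dv E=\varphi
\]
has a unique solution in $V_\e\times L^2(\Oe)$, and $\tn E+\|Q\|\le C(\|\Lambda\|_{V_\e'}+\|\varphi\|_*)$.
\end{lemma}
\begin{proof}
Solve $\Delta z=\varphi$ in $H_0^1(\Omega)$. By (E5), $\|\nabla z\|+\e\|\nabla^2z\|\le C\|\varphi\|_*$. The flux of $\nabla z$ through each sphere is zero. So its trace there has a solenoidal extension to a surrounding annulus within the cell, which vanishes on the outer sphere and whose scaled $H^1$-norm is bounded by that of $\nabla z$ on the cell. Subtracting these extensions from $\nabla z$ gives $Z_\varphi$.

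Existence follows from saddle-point theory. Testing with $E-Z_\varphi$ and using \eqref{korn} bounds $E$. Testing with $Z_Q$ bounds $Q$, since $\|Q\|_*\le C\|Q\|$.
\end{proof}

For $\zeta\in H^1(\Omega)^n$, define $W[\zeta]:=\sum_j\hat w_j^\e\zeta_j\in V_\e$ and $\Pi[\zeta]:=\e\sum_j\hat\pi_j^\e\zeta_j$.

\begin{lemma}\label{lem:app}
There is a field $\Sigma[\zeta]$ on $\partial\Omega$ with $|\Sigma[\zeta]|\le C|\zeta|$ such that, for $Z\in V_\e$,
\begin{equation}\label{appeq}
a_\e(W[\zeta],Z)-(\Pi[\zeta],\dv Z)=(\zeta,Z)+\e\int_{\partial\Omega}\Sigma[\zeta]\cdot Z+O\Big(\big(\e\|\zeta\|_{H^1}+\|(r_\e-R)\zeta\|\big)\tn Z\Big).
\end{equation}
Moreover, $\|\dv W[\zeta]\|\le C\|\zeta\|_{H^1}$ and $\|\dv W[\zeta]-\dv(K(R)\zeta)\|_{H^{-1}(\Omega)}\le C\e\|\zeta\|_{H^1}$.
\end{lemma}
\begin{proof}
Write $\mathbb A(\hat w_j,\nabla_y\hat w_j)-(0,\hat\pi_j\Id)=(\alpha_j,\beta_j)$. Since $F^\top e_j=e_j+\nabla_y(\psi-y)_j$, the transformed cell problem is $\alpha_j-\nabla_y\cdot\beta_j=e_j$. Up to the stated error, we may replace $\mathbb A_\e$ by $\mathbb A^\e$, and $\e\nabla W[\zeta]$ by $\sum_j(\nabla_y\hat w_j)^\e\zeta_j$. The left-hand side of \eqref{appeq} then becomes
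\[
\sum_j\int_\Oe\zeta_j\big(\alpha_j^\e\cdot Z+\e\beta_j^\e:\nabla Z\big),
\]
and an integration by parts gives \eqref{appeq}. The last two claims follow from $\nabla_y\cdot\hat w_j=0$ and Lemma \ref{lem:av}(b).
\end{proof}

\begin{proposition}\label{prop:stokes}
Let $E:=W_\e-W[\xi]$ and $\cE:=\e+\|r_\e-R\|+\|\partial_t(r_\e-R)\|+\|h_\e-h\|$. For almost every $t$,
\[
\tn E\le C(\sqrt\e+\cE),\qquad\|dE\|+\|q_\e+\pb-p\|\le C\cE.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the error equation.} The last term in \eqref{weakW} is $O(\e\tn Z)$. Put $\varpi:=(\psi_\e-x)\cdot h$. This function is $O(\e)$ and vanishes on $\partial\Omega$, and $F_\e^\top h=h+\nabla\varpi+O(\e)$. Also $h-\nabla\pb=\xi+\nabla(p-\pb)$ with $p-\pb\in H_0^1(\Omega)$. We integrate both gradients by parts and subtract \eqref{appeq}. With $Q:=q_\e-(p-\pb)-\varpi-\Pi[\xi]$, this gives
\[
a_\e(E,Z)-(Q,\dv Z)=-\e\int_{\partial\Omega}\Sigma[\xi]\cdot Z+O(\cE\tn Z).
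\]
Next, $\partial_tJ_\e=(\partial_rJ)^\e\partial_tR+O(\cE)$ in $L^2$. By Lemma \ref{lem:av}(a), its zero extension equals $\partial_t\theta(R)=-\dv(K(R)\xi)$ up to $O(\cE)$ in $H^{-1}(\Omega)$. Together with Lemma \ref{lem:app}, this shows $\|\dv E\|_*\le C\cE$.

Split $(E,Q)=(E_1,Q_1)+(E_2,Q_2)$, where
\begin{equation}\label{layer}
a_\e(E_2,Z)-(Q_2,\dv Z)=-\e\int_{\partial\Omega}\Sigma[\xi]\cdot Z,\qquad\dv E_2=0.
\end{equation}
Lemma \ref{lem:div} and \eqref{korn} give $\tn{E_1}+\|Q_1\|\le C\cE$ and $\tn{E_2}\le C\sqrt\e$.

\emph{Step 2: the pressure of the boundary layer.} Let $\varphi\in L^2(\Oe)$ with $\|\varphi\|=1$. Solve $\dv(K(R)\nabla z)=\varphi$ in $H_0^1(\Omega)$ and put $\zeta=\nabla z$. By (E5), $\|\zeta\|_{H^1}\le C$. Lemmas \ref{lem:div} and \ref{lem:app} provide $Z'\in V_\e$ with $\dv(W[\zeta]+Z')=\varphi$ and $\tn{Z'}\le C\e$. Test \eqref{layer} with $W[\zeta]+Z'$. Since $W[\zeta]$ is bounded in $L^2(\partial\Omega)$, we get
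\[
(Q_2,\varphi)=a_\e(W[\zeta],E_2)+O(\e).
\]
Now use \eqref{appeq} with $Z=E_2$. We have $\dv E_2=0$ and $(\nabla z,E_2)=0$, and \eqref{korn} gives $\|E_2\|_{L^2(\partial\Omega)}\le C$. As $\|\zeta\|_4\le C$ and the radii are bounded,
\[
|a_\e(W[\zeta],E_2)|\le C\e+C\sqrt\e\,\|r_\e-R\|_4\le C\e+C\sqrt\e\,\|r_\e-R\|^{1/2}\le C\cE.
\]
Hence $\|Q_2\|\le C\cE$, which proves the pressure estimate.

\emph{Step 3: the weighted estimate.} Testing \eqref{layer} with $d^2E_2$ gives $a_\e(E_2,d^2E_2)=2(Q_2,dE_2\cdot\nabla d)$. Since $\cD(dZ)=d\,\cD Z+O(\e|Z|)$ pointwise, the left-hand side differs from $a_\e(dE_2,dE_2)$ by at most $C\e\tn{E_2}\tn{dE_2}$. So $\tn{dE_2}\le C(\|Q_2\|+\e\tn{E_2})\le C\cE$.
\end{proof}

\subsection{The transport equation and proof of \eqref{rate1}--\eqref{rate2}}
Put $m(t):=1+\|\partial_tu\|_{H^1}+\|\nabla\hat u_\e\|$, which is bounded in $L^2(0,T)$, and
\[
\cM:=m\,(\e+\|r_\e-R\|)+\|\hat u_\e-u\|+\|h_\e-h\|.
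\]
The trace inequality on cells gives $\sqrt\e\,\|\hat u_\e-u\|_{L^2(\Ge)}+\sqrt\e\,\|r_\e-R\|_{L^2(\Ge)}\le C\cM$. Comparing \eqref{ode} with $\partial_tR=g(u,R)$, and using that $u$ and $R$ are Lipschitz in $x$, we obtain
\begin{equation}\label{EM}
\|\partial_t(r_\e-R)\|\le\cE\le C\cM.
\end{equation}

\emph{Step 1: the residual.} Let $u_1:=\sum_j\hat\chi_j^\e\partial_ju$ and $z:=\hat u_\e-u-\e u_1$. Then $|u_1|\le M_0$ for a constant $M_0$, and $\|\partial_tu_1\|\le Cm$. Let $\phi\in H_\e$ with $\|\phi\|_{H^1}\le1$. Because $\dv W_\e=-\partial_tJ_\e$,
\begin{multline*}
\langle\mathcal L_\e(u+\e u_1),\phi\rangle=(J_\e\partial_tu,\phi)+(W_\e\cdot\nabla u,\phi)+(\mathbb D_\e\nabla(u+\e u_1),\nabla\phi)\\
+\e(\partial_t(J_\e u_1),\phi)-\e(u_1W_\e,\nabla\phi).
\end{multline*}
We evaluate these terms up to $O(\cM)$. The last two are of this order, since $\|W_\e\|\le C(1+\cE)$.
\begin{itemize}
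\item In the first term, replacing $J_\e$ by $J^\e$ costs $C\|r_\e-R\|\|\partial_tu\|_4\|\phi\|_4$. Lemma \ref{lem:av}(a) then gives $\int_\Omega\theta(R)\partial_tu\,\phi$.
\item In the second term, Hardy's inequality and Proposition \ref{prop:stokes} give $|(E\cdot\nabla u,\phi)|\le C\|dE\|\|\phi/d\|\le C\cE$. Lemma \ref{lem:av}(a) with $a=\xi_j\partial_iu$ turns $(W[\xi]\cdot\nabla u,\phi)$ into $\int_\Omega v\cdot\nabla u\,\phi$.
\item In the third term, the flux equals $\sum_j(\mathbb D(e_j+\nabla_y\hat\chi_j))^\e\partial_ju+O(\e+\|r_\e-R\|)$ in $L^2$. Lemma \ref{lem:av}(b) gives $\int_\Omega D^*(R)\nabla u\cdot\nabla\phi$.
\end{itemize}
By \eqref{macro}, the three integrals add up to $\int_\Omega S(u,R)\phi$. The right-hand side of \eqref{weaku} also equals this integral up to $O(\cM)$, by the trace estimates above and Lemma \ref{lem:av}(a). Therefore
\begin{equation}\label{res}
\|\mathcal L_\e z\|_{H_\e'}\le C\cM.
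\end{equation}

\emph{Step 2: first-order estimates.} On $\partial\Omega$ we have $|z|\le M_0\e$. Hence $\check z:=\operatorname{sign}(z)(|z|-M_0\e)^+$ belongs to $H_\e$. Moreover, $|\hat u_\e-u|\le|\check z|+2M_0\e$. Test \eqref{res} with $\check z$ and use Lemma \ref{lem:chain} and \eqref{EM}. For $y:=\int_\Oe J_\e\check z^2+\|r_\e-R\|^2$, this gives
\[
y'+c\|\nabla\check z\|^2\le C\cM^2\le Cm^2(y+\e^2)+C\|h_\e-h\|^2.
\]
By Gronwall's inequality,
\begin{equation}\label{final}
\sup_t\big(\|\hat u_\e-u\|+\|r_\e-R\|\big)+\|\cM\|_{L^2(0,T)}+\|\nabla\check z\|_{L^2((0,T)\times\Oe)}\le C(\e+\delta_\e).
\end{equation}

\emph{Step 3: the gradient.} The function $b:=(\e-d)^+u_1$ satisfies $|b|\le C\e$, $\|\partial_tb\|\le C\e m$ and $\|\nabla b\|\le C\sqrt\e$. So $z+b\in H_\e$ and $\|\mathcal L_\e(z+b)\|_{H_\e'}\le C(\sqrt\e+\cM)$. Testing with $z+b$ yields $\|\nabla z\|_{L^2((0,T)\times\Oe)}\le C(\sqrt\e+\delta_\e)$.

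If $D$ is diagonal, reflection symmetry gives $\hat\chi_j=0$ on the faces $y_j\in\{0,1\}$. The tangential derivatives of $u$ vanish on $\partial\Omega$, so $u_1=0$ there. We can then take $\check z=z$ in Step 2, which proves Remark \ref{rem:diag}.

\emph{Step 4: return to the evolving domain.} The map $\psi_\e$ preserves cells, is uniformly bi-Lipschitz on each perforated cell, and satisfies $d\circ\psi_\e\le Cd$. Poincar\'e's inequality gives $\|a\circ\psi_\e-a\|\le C\e\|\nabla a\|$, which we use for $a=u,p,\xi,\nabla u$. Further,
\[
v_\e\circ\psi_\e=A_\e^{-1}W_\e+O(\e),\qquad A^{-1}\hat w_j=w_j\circ\psi,\qquad F^{-\top}(e_j+\nabla_y\hat\chi_j)=(e_j+\nabla\chi_j)\circ\psi,
\]
and exchanging $R$ for $r_\e$ in the cell solutions costs $C\|r_\e-R\|$. Thus \eqref{final}, Step 3 and Proposition \ref{prop:stokes} give \eqref{rate1} and \eqref{rate2}. \qed

\subsection{Optimality of the rates}
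\begin{proof}[Proof of Theorem \ref{thm:rate}(i)]
The $L^2$-distance of $R$ from the cellwise constant functions is $(12^{-1/2}\|\nabla R\|+o(1))\e$. This holds for smooth functions by Taylor expansion, and in general by density and Poincar\'e's inequality. The claim for $r_\e$ follows.

Let $\zeta$ be the cell mean of $\nabla u$. By \eqref{rate2}, the cellwise gradient of $u_\e-u-\e\sum_j\chi_j(r_\e,x/\e)\zeta_j$ is $O(\sqrt\e)$ in $L^2(Q_\e)$. So this function is within $O(\e^{3/2})$ of one that is constant in $x$ on each cell. For a vector $\zeta\ne0$, the function $\sum_j\chi_j\zeta_j$ is not constant, because of its boundary condition. By compactness, its distance in $L^2(Y_r^*)$ from the constants is at least $c|\zeta|$, uniformly for $r\in I$. Hence $\|u_\e-u\|\ge c\e\|\nabla u\|-C\e^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(ii)]
Take $g=0$, $r_\e^\ini=R^\ini=\rmax$, $h_\e=h=e_n$, $\pb=0$ and $u_\e^\ini=u^\ini=0$. Then $p=0$ and $\xi=e_n$. Write $(w,\pi)=(w_n,\pi_n)$. The errors $E=v_\e-w(x/\e)$ and $Q=p_\e-\e\pi(x/\e)$ solve the homogeneous Stokes equations in $\Oe$.

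We claim that some shear stress $e(w)_{jn}$, $j<n$, does not vanish identically on $\{y_n=0\}$. The pressure $\pi$ is harmonic, and $\Delta e(w)_{jn}=2\partial_j\partial_n\pi$. Hence $e(w)_{jn}-y_n\partial_j\pi$ is harmonic in the connected periodic fluid region. By reflection symmetry, it is even in $y_n$. If the claim were false, its Cauchy data on $\{y_n=0\}$ would vanish, and so it would vanish identically. Periodicity in $y_n$ would then force $\partial_j\pi=0$ and $e(w)_{jn}=0$ for all $j<n$. The last Stokes equation would read $\partial_n(\pi-e(w)_{nn})=1$. This contradicts periodicity along the $y_n$-axis.

Choose $j$ and $\eta\in C_c^\infty((0,1)^{n-1})$ with $\int_{y_n=0}e(w)_{jn}\eta\ne0$. Let $\varphi$ be $y_n\eta$ times a cut-off in $y_n$ which equals $1$ near $0$ and whose support does not reach the ball. Put $Z=\partial_n\varphi\,e_j-\partial_j\varphi\,e_n$ and $\mathsf T=e(Z)-e(Z)_{nn}\Id$. Then $\dv Z=0$, and on $\{y_n=0\}$ we have $Z=\eta e_j$ and $\mathsf Te_n=0$. Let $\tilde E$ be $E$, rescaled from a cell at the bottom of $\Omega$ to $Y^*$. The stress condition for $v_\e$ and two integrations by parts give
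\[
\Big|\int_{y_n=0}e(w)_{jn}\eta\Big|=\Big|\int_{Y^*}e(\tilde E):e(Z)\Big|=\Big|\int_{Y^*}\tilde E\cdot(\dv\mathsf T)\Big|\le C\|\tilde E\|.
\]
Summing the squares over these cells, of which there are at least $\e^{1-n}$, yields $\|E\|^2\ge c\e$.

Finally, $\nabla Q=\e^2\dv e(E)$. By Ne\v cas' inequality on each cell and Proposition \ref{prop:stokes}, $Q$ is within $C\e^2\|\nabla E\|\le C\e^{3/2}$ of a cellwise constant function. The function $\pi$ is not constant. Otherwise the first $n-1$ components of $w$ would be harmonic and hence zero. The last component would then be independent of $y_n$ and vanish on an open set, although its Laplacian equals $-2$. Thus $\|p_\e\|\ge c\e-C\e^{3/2}$.
\end{proof}

\appendix
\section{Auxiliary results}\label{app}
For functions extended by zero, put $\|\Phi\|_{(\lambda)}^2:=\sup_{B_r}r^{-\lambda}\int_{B_r}|\Phi|^2$, where the supremum runs over all balls.

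\begin{lemma}[Known elliptic estimates]\label{lem:ell}
Let $a$ be symmetric, bounded and uniformly elliptic on the box $\Omega$, and let $z\in H_0^1(\Omega)$ solve $\dv(a\nabla z)=\dv\Phi+\varphi$.
\begin{enumerate}[label=(E\arabic*)]
\item There is $\alpha\in(0,\frac12)$ with $\|\nabla z\|_{(\lambda)}\le C(\|\Phi\|_{(\lambda)}+\|\varphi\|_4)$ for $\lambda\in\{n-2,\,n-2+2\alpha\}$. For the second value of $\lambda$, this also bounds $\|z\|_{C^\alpha}$.
\item If $\varphi=0$, then for $s>2$ close to $2$ and balls centred in $\overline\Omega$,
\[
\Big(\fint_{B_r}|\nabla z|^s\Big)^{1/s}\le C\Big(\fint_{B_{2r}}|\nabla z|^2\Big)^{1/2}+C\Big(\fint_{B_{2r}}|\Phi|^s\Big)^{1/s}.
\]
\item If $a$ is scalar and H\"older continuous, then $\|\nabla z\|_s\le C_s(\|\Phi\|_s+\|\varphi\|_s)$ for $2\le s<\infty$.
\item If $a$ is H\"older continuous and $\Phi=0$, then $\|\nabla z\|_5\le C\|\varphi\|_4$ and $\|\nabla z\|_\infty\le C\|\varphi\|_5$.
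\item If $a$ is Lipschitz and $\Phi=0$, then $\|z\|_{H^2}\le C\|\varphi\|$.
\end{enumerate}
The constants depend on $a$ only through its ellipticity and the norms indicated.
\end{lemma}

Odd reflection reduces (E1)--(E3) to the interior estimates of De Giorgi--Campanato, Meyers and Calder\'on--Zygmund \cite{Gia,Tro}. Here we use that, for $n\le4$, a function in $L^4$ is the divergence of a field lying in every $L^s$, $s<\infty$. Estimate (E4) follows from the bound $|\nabla_x\mathcal G(x,y)|\le C|x-y|^{1-n}$ for the Green function. This bound holds for $n\ge3$, H\"older coefficients and domains with a uniform exterior sphere condition \cite[Theorem 3.3]{GW}. For $n=2$, apply it to $z(x)\sin(\pi x_3)$ on $\Omega\times(0,1)$. Estimate (E5) is the $H^2$-estimate on convex domains \cite[Section 3.2]{Gri}.

In the next two lemmas, $\vartheta(t,x)\ge c>0$, and $\vartheta$ and $\partial_t\vartheta$ are bounded. No spatial regularity of $\vartheta$ is assumed. We write $z^\tau$ for a mollification in time. Friedrichs' commutator lemma gives
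\begin{equation}\label{fried}
\partial_t\big((\vartheta z)^\tau-\vartheta z^\tau\big)\to0\quad\text{in }L^2\text{ for }z\in L^2.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $U$ be a bounded Lipschitz domain, and let $V\subset H^1(U)$ consist of the functions vanishing on a part $\Sigma$ of $\partial U$. Let $b\in L^2((0,T)\times U)^n$ satisfy $(b,\nabla\phi)=(\partial_t\vartheta,\phi)$ for $\phi\in V$. Let $z\in L^2(0,T;H^1)$ be bounded, with $\partial_t(\vartheta z)\in L^2(0,T;V')$. Let $B'$ be Lipschitz and $\omega\in H^1(U)\cap L^\infty(U)$. Suppose that $\omega\in V$, or that $B$ and $B'$ vanish on a closed interval containing the values of $z$ on $\Sigma$. Then, for $\phi=B'(z)\omega$,
\[
\langle\partial_t(\vartheta z),\phi\rangle-(zb,\nabla\phi)=\ddt\int_U\vartheta B(z)\omega-\int_UB(z)\,b\cdot\nabla\omega.
\]
If $z\in L^2(0,T;V)$, then $z\in C([0,T];L^2)$.
\end{lemma}
\begin{proof}
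By \eqref{fried}, $\vartheta\partial_tz^\tau\to\partial_t(\vartheta z)-z\partial_t\vartheta$ in $L^2_{\rm loc}(0,T;V')$. Also $B'(z^\tau)\omega\rightharpoonup\phi$ in $L^2_{\rm loc}(0,T;V)$. Hence
\[
\langle\partial_t(\vartheta z),\phi\rangle=\ddt\int_U\vartheta B(z)\omega+\int_U\partial_t\vartheta\,(zB'(z)-B(z))\omega.
\]
The condition on $b$, applied to $(zB'(z)-B(z))\omega\in V$, gives the formula. For the continuity, reflect evenly at both ends of $(0,T)$. The same computation with $B(z)=z^2$ then shows that $z^\tau$ is a Cauchy family in $C([0,T];L^2)$.
\end{proof}

\begin{lemma}\label{lem:half}
Let $z\in L^2(\R;H_0^1(\Omega))$ be bounded with compact support in time, let $\gamma\in H^{1/2}(\R;L^2(\Omega))$, and let $\mathcal F:=\partial_t(\vartheta z+\gamma)\in L^2(\R;H^{-1}(\Omega))$. Then, for $\Psi\in H^1(\Omega)\cap L^\infty(\Omega)$,
\begin{gather*}
\|\Psi[z]\|^2\le C\big(\|\Psi[\gamma]\|^2+\|\Psi z\|^2+|\langle\mathcal F,\Psi^2\cH z\rangle|\big),\\
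\Big|\langle\mathcal F,z\rangle-\frac12\int_\R\int_\Omega\partial_t\vartheta\,z^2\Big|\le C\|[\gamma]\|\,\|[z]\|.
\end{gather*}
\end{lemma}
\begin{proof}
We have $\Psi^2\cH z\in L^2(\R;H_0^1)$, because $\|\cH z(\cdot,x)\|_{L^2(\R)}$ is bounded in $x$. By \eqref{fried}, $\partial_t(\vartheta z^\tau+\gamma^\tau)\to\mathcal F$ in $L^2(\R;H^{-1})$. So we may compute with mollified functions and pass to the limit by Fatou's lemma.

By Plancherel's theorem, $\int_\R\partial_ta\,\cH z\,\mathrm dt$ is a fixed non-zero multiple of the bilinear form of $[\cdot]^2$, evaluated at $(a,z)$. For $a=\vartheta z$, we have
\[
\big(\vartheta z(t)-\vartheta z(t')\big)\big(z(t)-z(t')\big)\ge\tfrac c2|z(t)-z(t')|^2-C\min\{1,|t-t'|^2\}\,z(t')^2,
\]
so the form is at least $\frac c2[z]^2-C\|z\|_{L^2(\R)}^2$. For $a=\gamma$, its modulus is at most $[\gamma][z]$. Multiplying by $\Psi^2$ and integrating over $\Omega$ gives the first inequality. The second follows from $\int_\R\partial_t(\vartheta z)z=\frac12\int_\R\partial_t\vartheta\,z^2$ and $|\int_\R\partial_t\gamma\,z|\le C[\gamma][z]$.
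\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BCC} P.~Bonicatto, G.~Ciampa, G.~Crippa. Weak and parabolic solutions of advection-diffusion equations with rough velocity field. arXiv:2306.15529.
\bibitem{BG} H.~Brezis, T.~Gallou\"et. Nonlinear Schr\"odinger evolution equations. \emph{Nonlinear Anal.} 4, 1980.
\bibitem{CSJP} D.~Cioranescu, J.~Saint Jean Paulin. Homogenization in open sets with holes. \emph{J. Math. Anal. Appl.} 71, 1979.
\bibitem{CLMS} R.~Coifman, P.-L.~Lions, Y.~Meyer, S.~Semmes. Compensated compactness and Hardy spaces. \emph{J. Math. Pures Appl.} 72, 1993.
\bibitem{Eden} M.~Eden. Homogenization with shape-evolving microstructures: a two-phase membrane problem. arXiv:2611.34412.
\bibitem{EH} M.~Eden, R.~M.~H\"ofer. Reactive flow around spherically evolving particles in critical and supercritical dilute regimes. arXiv:2608.28489.
\bibitem{EM} M.~Eden, A.~Muntean. Corrector estimates for the homogenization of a two-scale thermoelasticity problem with a priori known phase transformations. arXiv:1702.03247.
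\bibitem{Fef} C.~Fefferman. The uncertainty principle. \emph{Bull. Amer. Math. Soc.} 9, 1983.
\bibitem{GPPW} M.~Gahn, M.~A.~Peter, I.~S.~Pop, D.~Wiedemann. Rigorous derivation of an effective model for coupled Stokes advection, reaction and diffusion with freely evolving microstructure. arXiv:2404.01983. Published as: Rigorous homogenization of reactive transport and flow fully coupled to an evolving microstructure. \emph{Math. Models Methods Appl. Sci.} 35:3171--3234, 2025.
\bibitem{GP} M.~Gahn, I.~S.~Pop. Homogenization of a mineral dissolution and precipitation model involving free boundaries at the micro scale. \emph{J. Differential Equations} 343:90--151, 2023.
\bibitem{GKR} S.~G\"arttner, P.~Knabner, N.~Ray. Local existence of strong solutions to micro-macro models for reactive transport in evolving porous media. arXiv:2201.13265.
\bibitem{Gia} M.~Giaquinta. \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton University Press, 1983.
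\bibitem{GS} M.~Giaquinta, M.~Struwe. On the partial regularity of weak solutions of nonlinear parabolic systems. \emph{Math. Z.} 179, 1982.
\bibitem{Gri} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.
\bibitem{GW} M.~Gr\"uter, K.-O.~Widman. The Green function for uniformly elliptic equations. \emph{Manuscripta Math.} 37, 1982.
\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov, O.~A.~Oleinik. \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.
\bibitem{Kap} S.~Kaplan. Abstract boundary value problems for linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 20, 1966.
\bibitem{Loz} A.~Lozinski. Quantitative homogenization of Stokes flow in a perforated domain under low regularity of data and geometry. arXiv:2611.21037.
\bibitem{vN} T.~L.~van Noorden. Crystal precipitation and dissolution in a porous medium: effective equations and numerical experiments. \emph{Multiscale Model. Simul.} 7:1220--1236, 2009.
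\bibitem{SSSZ} G.~Seregin, L.~Silvestre, V.~\v Sver\'ak, A.~Zlato\v s. On divergence-free drifts. \emph{J. Differential Equations} 252, 2012.
\bibitem{Shen} Z.~Shen. Sharp convergence rates for Darcy's law. arXiv:2011.14169.
\bibitem{SVZ} L.~Silvestre, V.~Vicol, A.~Zlato\v s. On the loss of continuity for super-critical drift-diffusion equations. \emph{Arch. Ration. Mech. Anal.} 207, 2013.
\bibitem{Sus} T.~A.~Suslina. Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates. \emph{Mathematika} 59, 2013.
\bibitem{Tar} L.~Tartar. Appendix to E.~S\'anchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}. Springer, 1980.
\bibitem{Tro} G.~M.~Troianiello. \emph{Elliptic Differential Equations and Obstacle Problems}. Plenum, 1987.
\bibitem{WP} D.~Wiedemann, M.~A.~Peter. Homogenisation of local colloid evolution induced by reaction and diffusion. arXiv:2205.15845.
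\bibitem{WP2} D.~Wiedemann, M.~A.~Peter. Homogenisation of the Stokes equations for evolving microstructure. \emph{J. Differential Equations} 396, 2024.
\end{thebibliography}
\end{document}
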